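# Dislocation Climb and the Invasion Criterion for Spiral Chaos in Rayleigh-Bénard Convection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spirals and targets are expected to invade a convection pattern when the wave number $q_d$ at which a dislocation is stationary lies below the wave number $q_f$ selected by a focus. We calculate $q_d$ in closed form to first order in the distance from threshold, for a general isotropic roll-forming system with damped mean flow. Integral identities fix all the required integrals over the dislocation core, so that $q_d$ is determined by the properties of defect-free rolls. Mean flow displaces $q_d$ by one quarter of the amount by which it displaces the zigzag boundary. For the standard model of spiral chaos the invasion criterion becomes an explicit inequality, and we locate the line on which $q_f$ and $q_d$ cross.

---

Convection in a wide layer at Prandtl number near unity can sustain a chaotic state of rotating spirals at parameters where straight rolls are stable [1,2]. Cross and Tu [3] attributed this state to a competition between two wave numbers. Curved rolls relax towards $q_f$, while dislocations climb until the wave number is $q_d$. A spiral rotates because it cannot satisfy both conditions, and it should invade its surroundings if $q_d<q_f$. This account of the rotation has been confirmed for giant centered spirals [4], and the accompanying flow has been studied in detail [5]. The criterion has been harder to use, since $q_f$ follows from a phase equation but $q_d$ involves the core of a defect. Cross and Tu obtained $q_d$ by simulation, and had no model in which the two wave numbers cross.

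The theory of climb goes back to Siggia and Zippelius [6]. Pomeau, Zaleski and Manneville [7] showed that in a nonpotential system the force on a dislocation need not vanish at the zigzag boundary $q_{zz}$, and Tesauro and Cross [8] studied climb in model equations. For the effect of mean flow, Tsimring [9] estimated that $q_d$ shifts as the $2/3$ power of the coupling. Walter, Pesch and Bodenschatz [10] separated the velocity into potential and advective parts, with coefficients found numerically.

In this paper we calculate $q_d$ near threshold without solving for the dislocation. Let $\epsilon$ be the reduced control parameter. At given $\epsilon$, let $q_N$ be the mean of the two neutral wave numbers and $q_E$ the mean of the two Eckhaus wave numbers. We show that

$$
q_d=\frac{9q_E-q_N}{8}-\frac{q_f-q_{zz}}{4}+o(\epsilon). \tag{1}
$$

All five wave numbers differ from the critical value $q_c$ at order $\epsilon$, and Eq. (1) contains no parameter of the system. To our knowledge neither this relation nor a closed form for the mean flow term has been given before. We then evaluate the invasion criterion for the model of Ref. [3] and for two exactly tractable convection problems. The derivation is an asymptotic expansion, and assumes the existence and regularity of the dislocation in the sense stated below.

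Our analysis uses the amplitude equation carried one order beyond that of Newell, Whitehead and Segel (NWS) [11]. We consider a stationary supercritical bifurcation in a layer with translation, rotation and reflection symmetry. The mean flow is either absent or damped, as it is by rigid plates. Write the neutral curve as $\epsilon_c(k)=\xi_0^2(k-q_c)^2+\dots$, let $\tau_0$ be the usual relaxation time, and put $\delta=\epsilon^{1/2}/\xi_0q_c$. We measure $x$ (across the rolls) in units of $(q_c\delta)^{-1}$, $y$ in units of $(q_c\delta^{1/2})^{-1}$, and time in units of $\tau_0/\epsilon$. A Fourier component $\vec K$ of the envelope $A$ then has

$$
k/q_c-1=\delta p+O(\delta^2),\qquad p=K_x+\tfrac12K_y^2 .
$$

The corresponding operator is $\hat p=-i\partial_x-\frac12\partial_y^2$.

Eliminating the damped modes gives a cubic vertex $V$, through which modes $1$, $2$ and the conjugate of $3$ drive the mode $\vec k_4=\vec k_1+\vec k_2-\vec k_3$ [12]. We divide the equation by a positive function of $k_4$ to make its linear coefficient $\epsilon-\epsilon_c(k_4)$, and scale $A$ so that $V=1$ at threshold.

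Apart from the mean flow, $V$ is a smooth real function of the lengths of the wave vectors and the angles between them. It is symmetric under $1\leftrightarrow2$ and even under reversal of all angles. With $\kappa_{ij}=K_{iy}-K_{jy}$, its $O(\delta)$ part is therefore a combination of $p_1+p_2$, $p_3$, $\kappa_{13}^2+\kappa_{23}^2$ and $\kappa_{13}\kappa_{23}$. The last may be replaced by $p_4$, since

$$
p_4=p_1+p_2-p_3+\kappa_{13}\kappa_{23}. \tag{2}
$$

The vertical vorticity driven by modes $j$ and $3$ is a pseudoscalar, symmetric under $\vec k_j\leftrightarrow-\vec k_3$, and so is proportional to $(\vec k_j\times\vec k_3)(k_j-k_3)$. It produces an advecting velocity along $x$ proportional to $\Pi\,{\rm Im}(A^*\hat pA)$, where $\Pi=K_y^2/(K_y^2+\delta K_x^2)$ enforces incompressibility [13]. With $\rho=|A|^2$, and subscripts $x,y,t$ on fields denoting derivatives, the general equation is thus

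$$
A_t=\Lambda A-\rho A-\delta N, \tag{3}
$$

$$
N=2a\rho\,\hat pA+bA^2(\hat pA)^*+h\,\hat p(\rho A)+d\,A\rho_{yy}+i\mu A\,\Pi\,{\rm Im}(A^*\hat pA). \tag{4}
$$

The real constants $a,b,h$ multiply $p_1+p_2$, $p_3$ and $p_4$ in $V$, and $\mu$ is the mean flow coupling. The operator $\Lambda=1-\hat p^2+O(\delta)$ represents $1-\epsilon_c/\epsilon$. To the order kept, its symbol is a real polynomial, even in $K_y$. Straight rolls $A=\sqrt\rho\,e^{iKx}$ have

$$
\Lambda=1-K^2+\delta\ell K^3,\qquad \Lambda-\rho=\delta(2a+b+h)K\rho , \tag{5}
$$

where $\ell$ measures the asymmetry of the neutral curve.

For $K=O(\delta)$, a long wavelength phase perturbation $\theta(y,t)$ of these rolls obeys $\theta_t=\{K+\frac12\delta(2a-b+h+\mu)\}\theta_{yy}$. The coefficient vanishes at $q_{zz}$. Concentric rolls drive no mean flow, and $q_f$ is the zero of the same coefficient with $\mu$ omitted [14,15]. To order $\epsilon$,

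$$
q_f=q_c\{1-\tfrac12\delta^2(2a-b+h)\},\qquad q_{zz}=q_f-\tfrac12q_c\delta^2\mu . \tag{6}
$$

Now take a pattern of period $L$ in $x$, with no flow imposed along $y$, containing a dislocation $A(x,y-vt)$ of charge $n\ne0$. It joins straight rolls with $K=Q\pm\pi n/L$ at $y\to\pm\infty$. We take $Q=O(\delta)$, and $L$ at least of order $1/\delta$, large enough that both roll states are zigzag stable. We show that

$$
v\,\Gamma=2\pi n\,(Q-Q_d)+o(\delta),\qquad
Q_d=-\delta\left(\frac{a+h}{2}+\frac{\mu}{8}\right), \tag{7}
$$

where $\Gamma=\int|A_y|^2\,dx\,dy$ is a positive drag coefficient. The corresponding wave number is $q_d=q_c(1+\delta Q_d)$.

To state the assumption behind Eq. (7), recall that far from the core the phase of the NWS dislocation is a function of $y/|x|^{1/2}$ [6]. With $r=(x^2+y^4)^{1/4}$, each $\partial_y$ brings a factor $r^{-1}$ and each $\partial_x$ a factor $r^{-2}$, while $\rho-1=O(r^{-4})$. We say that an integrand decaying as $r^{-w}$ has weight $w$. The area element is proportional to $r^2dr$, so integrals of weight four or more converge. We assume that the climbing solution exists and tends to an NWS dislocation as $\delta\to0$, with these convergent integrals tending to their limiting values. The drag has weight two and depends on the far field. We need only that it is bounded below, which the core ensures.

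The result follows by projecting the equation

$$
\Lambda A-\rho A=S,\qquad S\equiv\delta N-vA_y, \tag{8}
$$

onto three functions. Write $\langle f,g\rangle={\rm Re}\int f^*g\,dx\,dy$, and let $[f]$ be the value of $f$ in the rolls at $y=+\infty$ minus its value at $y=-\infty$. The linear operator contributes only boundary terms:

$$
\langle A_y,\Lambda A\rangle=\tfrac12L[\Lambda\rho],\qquad
\langle-iA_{xy},\Lambda A\rangle=\tfrac12L[K\Lambda\rho],\qquad
\langle A_{yyy},\Lambda A\rangle=0. \tag{9}
$$

To see this, expand $A=\sum_KA_K(y)e^{iKx}$. On each coefficient $\Lambda$ acts as a real polynomial in $\partial_y^2$, and each of the three projecting functions is a real multiple of an odd derivative. Integration by parts shows that ${\rm Re}\int(\partial_y^{2l+1}A_K)^*\partial_y^{2m}A_K\,dy$ vanishes unless $l=m=0$, when it equals $\frac12[|A_K|^2]$.

The first projection is the familiar balance of forces [6–8]. Using Eq. (5),

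$$
\delta\langle A_y,N\rangle-v\Gamma=\tfrac14L[\Lambda^2-(\Lambda-\rho)^2]=-2\pi nQ+O(\delta^3). \tag{10}
$$

To reduce the force $\langle A_y,N\rangle$, introduce $j^x={\rm Im}(A^*A_x)$, $j^y={\rm Im}(A^*A_y)$ and the core integrals

$$
I_1=\int j^y\rho_x,\qquad I_2=\int j^x\rho_y,\qquad I_3=\int|A_y|^2\rho_y .
$$

For any smooth $A$,

$$
\begin{aligned}
{\rm Re}(A^*\hat pA)&=j^x+\tfrac12|A_y|^2-\tfrac14\rho_{yy},&
{\rm Im}(A^*\hat pA)&=-\tfrac12(\rho_x+\partial_yj^y),\\
{\rm Im}(A^*A_{xy})&=\tfrac12(\partial_xj^y+\partial_yj^x),&
{\rm Re}(A^*A_{yyy})&=\tfrac12\rho_{yyy}-\tfrac32\partial_y|A_y|^2 .
\end{aligned} \tag{11}
$$

Multiplying the second line by $\rho$ and integrating by parts gives

$$
\begin{aligned}
C_1&\equiv\langle-iA_{xy},\rho A\rangle=\tfrac12L[K\rho^2]-\tfrac12(I_1+I_2),\\
C_2&\equiv\langle A_{yyy},\rho A\rangle=\tfrac32I_3 .
\end{aligned} \tag{12}
$$

The first two terms of $N$ may be rewritten as $(2a+b)A\,{\rm Re}(A^*\hat pA)+i(2a-b)A\,{\rm Im}(A^*\hat pA)$. In the third we move $\hat p$ onto $A_y$. The fourth gives the integral of a total derivative. The first line of Eq. (11) then yields

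$$
\langle A_y,N\rangle=(2a+b)\left(\tfrac12I_2+\tfrac14I_3\right)-\tfrac12(2a-b+\mu)I_1+h\left(C_1-\tfrac12C_2\right)+o(1). \tag{13}
$$

The error in Eq. (13) comes only from $\Pi$. Since $\Pi$ is real and even, $\int j^y\,\Pi\,\partial_yj^y=0$, while

$$
\int j^y\,\Pi\rho_x=I_1+\int(\partial_xj^y)(1-\Pi)(\rho-1).
$$

In the limit both fields in the last integral are square integrable. The symbol $1-\Pi$ is bounded by one and tends to zero wherever $K_y\neq0$, so this integral tends to zero.

It remains to find $I_1$, $I_2$ and $I_3$. One combination is topological. The identity $\rho(\partial_xj^y-\partial_yj^x)=j^y\rho_x-j^x\rho_y$ holds everywhere, including at the zeros of $A$, and gives

$$
I_1-I_2=\tfrac12\int\{\partial_x(\rho j^y)-\partial_y(\rho j^x)\}=-\tfrac12L[K\rho^2]=-\pi n+O(\delta^2). \tag{14}
$$

The other two come from projecting Eq. (8) onto $-iA_{xy}$ and $A_{yyy}$. By Eqs. (9) and (12),

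$$
I_1+I_2=L[K\rho(\rho-\Lambda)]+2\langle-iA_{xy},S\rangle,\qquad
I_3=-\tfrac23\langle A_{yyy},S\rangle . \tag{15}
$$

The boundary term is $O(\delta^2)$ by Eq. (5). In the remaining integrals the coefficient of $\delta$ has weight five and that of $v$ has weight four, so both right hand sides are $O(\delta)+O(v)$. Equations (10) and (13) then give $v\Gamma=O(\delta)+O(\delta v)$, and hence $v=O(\delta)$. Therefore, up to $O(\delta)$,

$$
I_1=-\frac{\pi n}{2},\qquad I_2=\frac{\pi n}{2},\qquad I_3=C_2=0,\qquad C_1=\pi n. \tag{16}
$$

These are the values that a circular Ginzburg-Landau vortex has by symmetry. The NWS core has no such symmetry, and here they are enforced by Eq. (15). Substitution in Eq. (13) gives

$$
\langle A_y,N\rangle=\pi n\left(a+h+\tfrac14\mu\right)+o(1),
$$

and Eq. (10) becomes Eq. (7).

The terms omitted from Eq. (3) do not affect this result. Static terms of order $\delta^2$ either contain no derivatives, and give only boundary terms in Eq. (10), or give integrals of weight five. Corrections to the time derivative contribute $\delta v\langle A_y,\hat pA_y\rangle$ and $\delta^2v\Gamma$, which are at most $O(\delta^2)$. The $y$ components of the mean flow and of its forcing carry an extra factor $\delta^{1/2}$ and give integrals of weight four, so they contribute $O(\delta^{3/2})$.

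Comparing Eq. (7) with Eq. (6) gives the invasion criterion in closed form:

$$
q_f-q_d=q_c\delta^2\left(\frac{\mu}{8}+\frac{b-a}{2}\right)+o(\epsilon). \tag{17}
$$

There are two simple checks. A potential system has $a=b$ and $\mu=0$, and we recover $q_d=q_f=q_{zz}$ [6,7]. The change of variable $A\to(1+\delta\lambda\hat p)A$ adds $\lambda$ to $a$ and $b$ and subtracts it from $h$, which leaves $q_d$ unchanged, as it must. If the formula gives $q_d<q_{zz}$, then $q_d$ is an extrapolated zero of the force, and every dislocation in stable rolls climbs so as to lower the wave number.

To obtain Eq. (1), we show that the same combination $u=a+h$ controls the asymmetry of the Eckhaus boundary. For modulations along $x$ we have $\Pi=0$, and by Eq. (2)

$$
V=1+\delta\{u(K_1+K_2)+(b-h)K_3\}.
$$

Static side bands $K\pm\kappa$ of the rolls (5) obey a $2\times2$ linear system. To order $\kappa^2$ its first row is

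$$
\Big(-\Lambda+(\Lambda'-2\delta u\rho)\kappa+\tfrac12\Lambda''\kappa^2,\;\;-\Lambda+\delta(b-h)\rho\kappa\Big),
$$

and its second row follows by reversing $\kappa$ and exchanging the entries. The determinant vanishes at order $\kappa^2$ when $\Lambda\Lambda''+(\Lambda'-2\delta u\Lambda)^2=O(\delta^2)$, that is, when

$$
6K^2-2+\delta K\{\ell(6-20K^2)+8u(1-K^2)\}=0 .
$$

The roots are $K=\pm3^{-1/2}+\delta(\ell/18-4u/9)$, and those of $\Lambda=0$ are $K=\pm1+\delta\ell/2$. Thus

$$
q_E=q_c\left\{1+\delta^2\left(\frac{\ell}{18}-\frac{4u}{9}\right)\right\},\qquad
q_N=q_c\left\{1+\frac{\delta^2\ell}{2}\right\}. \tag{18}
$$

It follows that $(9q_E-q_N)/8=q_c(1-\delta^2u/2)$. By Eq. (6), $(q_f-q_{zz})/4=q_c\delta^2\mu/8$. Together with Eq. (7) these give Eq. (1).

The climb law also simplifies the motion of a large one-armed spiral of radius $R$ ending in a dislocation. We adopt the matching conditions of Refs. [3,4],

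$$
\omega R=\alpha(q_f-q)=\beta(q-q_d),\qquad \alpha=2\xi_0^2/\tau_0,
$$

where $\omega$ is the frequency and $q$ the wave number at the dislocation. In physical units Eq. (7) gives $\beta/\alpha=\pi\delta^{1/2}/\Gamma$, which tends to zero at threshold. The weighted mean of $q_f$ and $q_d$ proposed in Ref. [3] therefore reduces to $q=q_f+o(\epsilon)$. The rotation is limited by the drag on the dislocation, and its sense is given by the sign of Eq. (17).

We now apply these results to the model used in Ref. [3] and introduced in Refs. [16,17]. In velocity form, with the conventional signs for which the flow straightens curved rolls, it is

$$
\begin{aligned}
\psi_t+\vec U\cdot\vec\nabla\psi&=\epsilon\psi-(\nabla^2+1)^2\psi-g\psi^3+3(1-g)(\nabla\psi)^2\nabla^2\psi,\\
\vec U_t+\sigma(c^2-\nabla^2)\vec U&=-\vec\nabla P-g_m\nabla^2\psi\,\vec\nabla\psi,\qquad \vec\nabla\cdot\vec U=0 .
\end{aligned} \tag{19}
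$$

Here $\sigma$ is the Prandtl number, $q_c=1$ and $\delta^2=\epsilon/4$. The pattern is $\psi=(\epsilon/3)^{1/2}A$ times the carrier wave, plus the complex conjugate. The local vertex is

$$
\begin{aligned}
V&=g+(1-g)\{(\vec k_1\cdot\vec k_3)k_2^2+(\vec k_2\cdot\vec k_3)k_1^2-(\vec k_1\cdot\vec k_2)k_3^2\}\\
&=1+\delta(1-g)\{2(p_1+p_2)-\kappa_{13}\kappa_{23}\}+O(\delta^2).
\end{aligned}
$$

By Eq. (2), $a=3(1-g)$ and $b=h=-(1-g)$.

For the flow, write $\nabla^2\psi=-\psi+(\nabla^2+1)\psi$. The first part is absorbed in the pressure. The second drives a velocity along $x$ equal to $(4g_m\epsilon\delta/3\sigma c^2)\,\Pi\,{\rm Im}(A^*\hat pA)$, so that $\mu=4g_m/3\sigma c^2$. The dynamic, passive and filtered versions of the vorticity equation all agree at this order. We find

$$
q_f=1-\frac34(1-g)\epsilon,\qquad
q_{zz}=q_f-\frac{g_m\epsilon}{6\sigma c^2},\qquad
q_d=1-\frac14(1-g)\epsilon-\frac{g_m\epsilon}{24\sigma c^2}. \tag{20}
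$$

Near threshold the invasion criterion $q_d<q_f$ is therefore

$$
g_m>12\,\sigma c^2(1-g). \tag{21}
$$

For $g=1$ it holds for every positive coupling, and $q_d=(3q_f+q_{zz})/4$. The shift is linear in $g_m\epsilon$, in place of the $2/3$ power estimated in Ref. [9], because the elastic and advective forces act against the same drag $\Gamma$.

For $g<1$ the two wave numbers cross, and spirals reverse their rotation, where Eq. (21) becomes an equality. With the values $\sigma=1$, $c^2=2$ of Ref. [3] this is the line $g_m=24(1-g)$. The crossing lies among zigzag stable rolls, since

$$
q_d-q_{zz}=\epsilon\left\{\frac{g_m}{8\sigma c^2}+\frac{1-g}{2}\right\}>0 .
$$

Cross and Tu found that lowering $g$ brings $q_d$ towards $q_f$ and removes the spirals, as Eq. (21) suggests. Their scan at $\epsilon=0.7$ and $g_m=50$ has $\delta\mu\simeq14$, however, so the comparison is only qualitative.

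Further insight comes from two convection problems without mean flow: a porous layer ($\nu=1$ below), and a fluid of infinite Prandtl number between stress-free plates ($\nu=2$). In both the temperature deviation obeys $T_t+\vec u\cdot\vec\nabla T=\nabla^2T+w$ on $0<z<1$. A mode $T=e^{i\vec k\cdot\vec x}\sin m\pi z$ drives

$$
w=k^2G_mT,\qquad \vec u_\perp=i\vec k\,m\pi G_m e^{i\vec k\cdot\vec x}\cos m\pi z,\qquad
G_m(k)=\frac{\rm Ra}{(k^2+m^2\pi^2)^{\nu}} .
$$

The linear growth rate for $m=1$ is $(k^2+\pi^2)(\epsilon-\epsilon_c)/(1+\epsilon_c)$. At threshold $s\equiv q_c^2/(q_c^2+\pi^2)=1/(\nu+1)$ and $\xi_0^2q_c^2=2(1-s)$.

Two $m=1$ modes $\vec k,\vec k'$ force the $m=2$ mode at $\vec\kappa=\vec k+\vec k'$ in proportion to

$$
G_1(k)(k^2-\vec k\cdot\vec k')+G_1(k')(k'^2-\vec k\cdot\vec k').
$$

This mode combines with a third, $\vec k_i$, to drive $\vec k_4=\vec k_i+\vec\kappa$ in proportion to

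$$
G_1(k_i)(k_4^2+3k_i^2-\kappa^2)-2G_2(\kappa)(k_4^2-k_i^2).
$$

For $\vec\kappa=\vec k_1+\vec k_2$ both factors are $O(\delta)$, so their product is negligible. For $\vec\kappa=\vec k_j-\vec k_3$, the dependence on $\kappa^2$ affects only $d$. After division by $k_4^2+\pi^2$, the logarithmic derivatives of the product with respect to $k_j$, $k_3$, $k_i$ and $k_4$ are

$$
s,\qquad s,\qquad 2s-\tfrac12+\eta,\qquad \tfrac12-\eta-2s,
$$

where $\eta=G_2(0)/G_1(q_c)=\{(\nu+1)/4\nu\}^\nu$. Hence $2a=3s-\frac12+\eta$, $b=s$ and $h=\frac12-\eta-2s$. This gives $q_f=q_{zz}=q_c$ to order $\epsilon$, and

$$
\frac{q_d-q_c}{q_c}=\frac{s+\eta-\frac12}{8(1-s)}\,\epsilon=
\begin{cases}\;\;\epsilon/8&\text{(porous layer)},\\[2pt] -5\epsilon/1024&\text{(stress-free, }\sigma=\infty).\end{cases} \tag{22}
$$

The criterion fails in the first case. In the second it holds, but with a very small margin and with $q_d$ an extrapolated zero. The porous layer is the system for which Ref. [7] established $q_d\ne q_{zz}$. We claim no priority for this special case, and have not compared coefficients with that work.

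For rigid plates, the values of $q_f$ and $q_{zz}$ calculated by Manneville and Piquemal [15] give the mean flow term of Eq. (1) as

$$
\tfrac14(q_f-q_{zz})\simeq\epsilon\,q_c\,(0.50\,\sigma^{-1}+0.17\,\sigma^{-2}). \tag{23}
$$

At $\sigma=1.4$ and $\epsilon=0.3$ this is $0.42$ in units of the inverse depth. The Boussinesq simulations of Ref. [10] found $q_d=2.75$ at these parameters, a total shift from $q_c$ of $0.37$. The agreement is only indicative. The expansion parameter is not small there, and we have not evaluated the first term of Eq. (1) for rigid plates. That term requires only a stability calculation for straight rolls.

In conclusion, the wave number selected by a dislocation is fixed near threshold by the neutral, Eckhaus, zigzag and focus wave numbers, whatever the structure of the core. The criterion of Cross and Tu can therefore be decided without simulating a defect. In their model it reduces to Eq. (21), and the crossing line offers a direct test of the role of wave vector frustration. Our results hold to first order in $\epsilon$, with $\delta\mu$ small, and assume the existence of the dislocation. They do not show that $q_d$ is the background wave number of the chaotic state. That identification has numerical support in coarsening patterns [18], but it remains a hypothesis, and off-center spirals are known to require a refinement of the theory [4].
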